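\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ahat}{\widehat{\mathrm{A}}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Index}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\textbf{A Short Proof of the Index Theorem for Domain Walls}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Ivanov and Vassilevich expresses the index of a Dirac operator whose connection jumps across a hypersurface through the Pontryagin density in the bulk and a relative spectral asymmetry on the wall. We give a short proof of this theorem, including the correction term for a wall of arbitrary extrinsic curvature. The jump is a bounded perturbation, so the index follows from Stokes' theorem. The spectral asymmetry is found by first order perturbation theory on the product of the wall with a circle, where it reduces to a Gaussian integral.
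\end{abstract}

\section{Introduction}\label{sec:intro}
In the language of quantum field theory, the Atiyah-Patodi-Singer (APS) theorem \cite{APS1} balances the chiral anomaly of a manifold against the parity anomaly of its boundary. A similar balance holds when the boundary is replaced by a domain wall, and then no non-local boundary conditions are needed. Walls across which a mass term jumps were treated in \cite{Fukaya}. We are concerned with walls across which the gauge connection jumps.

The index formula for such walls was found by Vassilevich \cite{V}, who computed both sides on flat four-dimensional manifolds. Ivanov and Vassilevich \cite{IV} established it in all even dimensions. They insert a cylinder along the wall and analyse the DeWitt recursion for the heat kernel as the cylinder becomes long. They then use the heat expansion with matching conditions to see that the index has not changed. Finally, they deform a general geometry to a product one. Ivanov \cite{I} shortened a part of this argument: by shrinking the cylinder, he wrote the wall term as a Chern-Simons integral. To identify this integral with the spectral asymmetry, however, he relies on the cylinder computation of \cite{IV}.

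The proof given here needs no inserted cylinder, no recursion, no heat coefficients supported on the wall, and no deformation of the metric. As in \cite{IV,I}, the one deep ingredient is the local index theorem for smooth operators. We vary the connection in it twice. On the product of the wall with a circle the variation gives the spectral asymmetry (Lemma \ref{l1}), and on the original manifold it gives the index (Lemma \ref{l2}).

Our contribution is the argument, since the identities in both lemmas are known. The first is the local formula for the variation of the $\eta$-invariant, which is usually obtained from the APS theorem \cite{APS3} or by redoing local index theory in odd dimensions \cite{BF,Getzler,DL}. The second is contained in Theorem 1 of \cite{I}. Neither is assumed below. Multiplication by a circle is a classical device in the theory of $\eta$-invariants, and the idea of extracting the wall term from the chirality dependent part of $\slashed{D}^2$ comes from \cite{IV}. The saving is due to taking the perturbation small instead of slowly varying, which makes the variables separate exactly.

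Section \ref{sec:def} contains the statement and lists the textbook facts that we use. The proof occupies sections \ref{sec:circle} and \ref{sec:jump}. Two consequences are noted in section \ref{sec:disc}.

\section{Definitions and statement of the result}\label{sec:def}
The setting is that of \cite{IV}. Let $\MM$ be a closed oriented manifold of dimension $n=2m$ with a smooth Riemannian metric. The wall is a smooth closed two-sided hypersurface $\Sigma$, which need not be connected or separate $\MM$. Near $\Sigma$ we use Gaussian coordinates $(x^a,x^n)$, with $x^n>0$ on the $+$ side and unit normal $\nn=\partial_n$. We orient $\Sigma$ by $\mathrm{vol}_\MM=\dd x^n\wedge\mathrm{vol}_\Sigma$.

Let $V$ be a hermitian bundle over $\MM$ with hermitian Clifford matrices, $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$. The chirality matrix is $\gamma_*=(-\ii)^m\gamma^1\cdots\gamma^n$ in a positive orthonormal frame.\footnote{For even $m$ this is the matrix of \cite{IV} for the opposite orientation. The orientation is arbitrary, so nothing is lost.} Its $\pm1$ eigenbundles are $V_R$ and $V_L$. All connections are unitary and compatible with the Clifford structure. Locally such a connection is $\nabla=\nabla^{[s]}+A$, where $\nabla^{[s]}$ is the spin connection and the Yang-Mills field $A$ has curvature $F=\dd A+A\wedge A$. No global spin structure is required. Two connections differ by a global anti-hermitian 1-form that commutes with the $\gamma$-matrices. We call such forms \emph{gauge 1-forms}, and write $\tr=2^{-m}\tr_V$ for the trace over gauge indices.

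A \emph{domain wall connection} is smooth on $\MM\backslash\Sigma$ and smooth up to $\Sigma$ from each side. Its Dirac operator $\slashed{D}=\ii\gamma^\mu\nabla_\mu$ acts on spinors obeying $\psi^+=\psi^-$ on $\Sigma$. More precisely, the domain consists of the spinors of Sobolev class $H^1$ off $\Sigma$ whose two traces agree, which is the space $H^1(\MM,V)$. The further condition $(\slashed{D}\psi)^+=(\slashed{D}\psi)^-$ of \cite{IV} describes the domain of $\slashed{D}^2$ and is automatic for zero modes.\footnote{Zero modes are also smooth up to $\Sigma$ from each side. Tangential difference quotients and the elliptic estimate put all their tangential derivatives in $H^1$, and the Dirac equation then gives the normal derivatives.} Denoting by $\slashed{D}_{R}$ and $\slashed{D}_{L}$ the restrictions to $V_{R}$ and $V_L$, we set
\begin{equation*}
\Ind(\slashed{D})=\dim\ker\slashed{D}_R-\dim\ker\slashed{D}_L .
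\end{equation*}

On $\Sigma$ the map $\ii\gamma^\nn$ identifies $\hat V=V_R\vert_\Sigma$ with $V_L\vert_\Sigma$. Thus $V\vert_\Sigma=\mathbb{C}^2\otimes\hat V$, and
\begin{equation}
\gamma^a=\begin{pmatrix}0&\hat\gamma^a\\ \hat\gamma^a&0\end{pmatrix},\qquad
\gamma^\nn=\begin{pmatrix}0&\ii\\ -\ii&0\end{pmatrix},\qquad
\gamma_*=\begin{pmatrix}1&0\\ 0&-1\end{pmatrix}.\label{gammas}
\end{equation}
A Yang-Mills field $\cA$ on $\Sigma$, together with the intrinsic spin connection of $\Sigma$, defines a Dirac operator $\DD=\ii\hat\gamma^a(\hat\nabla^{[s]}_a+\cA_a)$ on $\hat V$. Let $\cA^\pm$ be the tangential parts of the two limits of $A$, with curvatures $\cF^\pm$ and operators $\DD^\pm$.

For a Laplace type operator $L$ on a closed $d$-dimensional manifold and a smooth endomorphism $Q$, the heat coefficients are defined by
\begin{equation}
\Tr\bigl(Qe^{-\tau L}\bigr)\simeq\sum_{k\geq0}\tau^{\frac{k-d}2}a_k(Q,L),\qquad\tau\to+0.\label{heat}
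\end{equation}
They are integrals of local expressions. In particular, for a smooth Dirac operator and a function $f$ one has $a_n(f\gamma_*,\slashed{D}^2)=\int fP$. The $n$-form $P=P(x)\,d^nx$ is the Pontryagin density. For a domain wall connection the same local expression defines $P$ on $\MM\backslash\Sigma$.

Take any smooth family $\cA(s)$, $s\in[0,1]$, with $\cA(0)=\cA^-$ and $\cA(1)=\cA^+$. Let $\cF(s)$ and $\DD(s)$ be its curvatures and Dirac operators. The \emph{relative spectral asymmetry} is
\begin{equation}
\tilde\eta(\DD^+,\DD^-)=-\frac2{\sqrt\pi}\int_0^1ds\,a_{n-2}\bigl(\partial_s\DD(s),\DD(s)^2\bigr).\label{eta}
\end{equation}

\begin{theorem}[Ivanov and Vassilevich \cite{IV}]\label{mainT}
The formula
\begin{equation}
\Ind(\slashed{D})=\int_{\MM\backslash\Sigma}P-\tfrac12\tilde\eta(\DD^+,\DD^-)\label{main}
\end{equation}
is valid in each of the following cases:\\
(a) $\Sigma$ has zero extrinsic curvature;\\
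(b) $n\leq4$;\\
(c) $n=6$ and $\tr(\cF^+-\cF^-)=0$.
\end{theorem}

\begin{remark}
The assumptions enter only in the last lines of the proof. Without them we obtain Eq.\ (\ref{general}), which contains the correction term of \cite{IV}.
\end{remark}

Besides elementary Fredholm theory, we use four standard facts. They concern smooth data only, and the manifolds in (i)--(iii) are closed.
\begin{enumerate}
\item[(i)] A Dirac operator is self-adjoint on $H^1$, the map $\slashed{D}_R:H^1\to L^2$ is Fredholm, and $\Ind(\slashed{D})=\int P$. See \cite[Ch.~3]{BGV} and \cite[Ch.~1]{Gilkey}.

\item[(ii)] The local index theorem \cite[Sec.~4.1]{BGV}: $a_k(f\gamma_*,\slashed{D}^2)=0$ for $k<n$, and $P$ is the $n$-form part of $\Ahat(\cR)\wedge\ch(F)$. Here $\cR$ is the Riemann curvature 2-form and
\begin{equation*}
\Ahat(\cR)={\det}^{1/2}\frac{\ii\cR/4\pi}{\sinh(\ii\cR/4\pi)},\qquad \ch(F)=\tr e^{\ii F/2\pi}.
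\end{equation*}
Being local, this expression for $P$ also holds on $\MM\backslash\Sigma$.

\item[(iii)] For a smooth family $L_\xi$ of Laplace type operators, the expansion (\ref{heat}) may be differentiated in $\xi$ term by term, and Duhamel's formula holds:
\begin{equation*}
\partial_\xi\Tr\bigl(Qe^{-\tau L_\xi}\bigr)=-\tau\int_0^1du\,\Tr\bigl(Qe^{-u\tau L_\xi}(\partial_\xi L_\xi)e^{-(1-u)\tau L_\xi}\bigr).
\end{equation*}
See \cite[Sec.~2.7]{BGV} and \cite[Ch.~1]{Gilkey}.

\item[(iv)] Chern-Weil theory \cite[Sec.~1.5]{BGV}: the form $\Ahat(\cR)$ is closed, and under a variation of the Yang-Mills field
\begin{equation}
\delta\,\ch(F)=\dd\,\theta(\delta A,F),\qquad \theta(b,F):=\frac{\ii}{2\pi}\tr\bigl(b\wedge e^{\ii F/2\pi}\bigr).\label{theta}
\end{equation}
The $\Ahat$-forms of two connections on one bundle differ by $\dd T\Ahat$. The transgression $T\Ahat$ has components of degrees $3,7,\dots$ only, and it is zero if the two connections coincide.
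\end{enumerate}
By (ii) and (iv), at fixed metric we have
\begin{equation}
\delta P=\dd\bigl(\Ahat(\cR)\wedge\theta(\delta A,F)\bigr).\label{varP}
\end{equation}
Here and under integral signs, only the component of top degree is kept.

\section{The spectral asymmetry from the product $\Sigma\times S^1$}\label{sec:circle}
We begin with the integrand of (\ref{eta}). Let $\cR_\Sigma$ be the curvature of the induced metric on $\Sigma$.

\begin{lemma}\label{l1}
Let $\cA$ be a Yang-Mills field on $\Sigma$ with curvature $\cF$ and Dirac operator $\DD$. Let $b$ be a gauge 1-form on $\Sigma$, and put $E=\ii\hat\gamma^ab_a$. Then
\begin{equation*}
\frac1{\sqrt\pi}\,a_{n-2}(E,\DD^2)=\int_\Sigma\Ahat(\cR_\Sigma)\wedge\theta(b,\cF).
\end{equation*}
\end{lemma}

\begin{proof}
Give $X=\Sigma\times S^1$ the product metric, with $y\in\mathbb{R}/2\pi\mathbb{Z}$ in the role of $x^n$. Pull back $V\vert_\Sigma$ and the matrices (\ref{gammas}) to $X$, and take the smooth Yang-Mills field $\cA+\xi\,b\sin y$, $\xi\in\mathbb{R}$. Its Dirac operator is
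\begin{equation*}
\slashed{D}_\xi=\begin{pmatrix}0&-\partial_y+\DD+\xi E\sin y\\ \partial_y+\DD+\xi E\sin y&0\end{pmatrix},
\end{equation*}
so that
\begin{equation}
\slashed{D}_\xi^2=-\partial_y^2+\DD^2+\xi\bigl(\{\DD,E\}\sin y-\gamma_*E\cos y\bigr)+\xi^2E^2\sin^2y.\label{square}
\end{equation}
We compute in two ways the quantity
\begin{equation*}
J(\tau)=\partial_\xi\big\vert_{\xi=0}\Tr\bigl(\gamma_*\cos y\;e^{-\tau\slashed{D}_\xi^2}\bigr).
\end{equation*}

First, (ii), (iii) and (\ref{varP}) give
\begin{equation}
\lim_{\tau\to+0}J(\tau)=\int_X\cos y\;\dd\bigl(\sin y\;\Ahat(\cR_\Sigma)\wedge\theta(b,\cF)\bigr)
=\pi\int_\Sigma\Ahat(\cR_\Sigma)\wedge\theta(b,\cF).\label{J1}
\end{equation}
Indeed, only the derivative of $\sin y$ can supply the factor $\dd y$, and $\int_0^{2\pi}\cos^2y\,dy=\pi$.

Second, insert (\ref{square}) into Duhamel's formula. The trace is over $\mathbb{C}^2\otimes L^2(S^1)\otimes L^2(\Sigma,\hat V)$, and the unperturbed heat operator is $1\otimes e^{\tau\partial_y^2}\otimes e^{-\tau\DD^2}$. The term with $\{\DD,E\}$ drops out, because $\gamma_*$ is traceless on $\mathbb{C}^2$. In the other term $\gamma_*^2=1$, and the trace factorizes. By cyclicity of the trace over $\Sigma$,
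\begin{equation*}
J(\tau)=\tau\,h(\tau)\Tr\bigl(Ee^{-\tau\DD^2}\bigr),\qquad
h(\tau)=2\int_0^1du\,\Tr_{S^1}\bigl(\cos y\;e^{u\tau\partial_y^2}\cos y\;e^{(1-u)\tau\partial_y^2}\bigr).
\end{equation*}
In the basis $e^{\ii ky}$, multiplication by $\cos y$ shifts $k$ by $\pm1$ with weight $\frac12$. The two shifts contribute equally, so
\begin{equation*}
h(\tau)=\int_0^1du\sum_{k\in\mathbb{Z}}e^{-u\tau(k+1)^2-(1-u)\tau k^2}
=\sum_{k\in\mathbb{Z}}\int_0^1du\;e^{-\tau u(1-u)}\,e^{-\tau(k+u)^2}.
\end{equation*}
The first exponential on the right lies between $e^{-\tau/4}$ and $1$, while $k+u$ runs once over the real line. Hence $h(\tau)=\sqrt{\pi/\tau}\,(1+O(\tau))$, and
\begin{equation}
J(\tau)=\sqrt{\pi\tau}\,\bigl(1+O(\tau)\bigr)\Tr\bigl(Ee^{-\tau\DD^2}\bigr).\label{J2}
\end{equation}

By (\ref{J1}) and (\ref{J2}), the function $\sqrt\tau\,\Tr(Ee^{-\tau\DD^2})$ tends to $\sqrt\pi\int_\Sigma\Ahat(\cR_\Sigma)\wedge\theta(b,\cF)$ as $\tau\to+0$. By (\ref{heat}) with $d=n-1$, this limit is $a_{n-2}(E,\DD^2)$.
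\end{proof}

Let us introduce the Chern-Simons form of the family $\cA(s)$,
\begin{equation}
T\ch=\int_0^1ds\;\theta\bigl(\partial_s\cA(s),\cF(s)\bigr),\qquad \dd T\ch=\ch(\cF^+)-\ch(\cF^-).\label{Tch}
\end{equation}
The second equation follows from (\ref{theta}). Applying Lemma \ref{l1} with $\cA=\cA(s)$ and $b=\partial_s\cA(s)$, and integrating over $s$, we get
\begin{equation}
-\tfrac12\tilde\eta(\DD^+,\DD^-)=\int_\Sigma\Ahat(\cR_\Sigma)\wedge T\ch.\label{etaCS}
\end{equation}

\section{Removing the jump of the connection}\label{sec:jump}
The contribution of the wall to the index has the same form as (\ref{etaCS}), with the curvature of $\MM$ in place of that of $\Sigma$.

\begin{lemma}\label{l2}
For every domain wall connection,
\begin{equation*}
\Ind(\slashed{D})=\int_{\MM\backslash\Sigma}P+\int_\Sigma\Ahat(\cR)\wedge T\ch.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth connection on $V$, which exists by a partition of unity. A gauge 1-form $\alpha$ on $\Sigma$ extends smoothly to $\MM$: transport it along the normal geodesics and multiply by a fixed cutoff function. Let $\mathcal{E}(\alpha)$ be this extension set to zero on the $-$ side of the collar. By adding a smooth extension to the fixed connection, we obtain a smooth Yang-Mills field $A_0$ whose tangential part on $\Sigma$ is $\cA^-$. Let $\slashed{D}^{(0)}$ and $P_0$ be its Dirac operator and Pontryagin density.

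The difference $\slashed{D}-\slashed{D}^{(0)}=\ii\gamma^\mu(A-A_0)_\mu$ is a bounded hermitian endomorphism that anticommutes with $\gamma_*$. Therefore $\slashed{D}$ is self-adjoint on $H^1(\MM,V)$, and $\slashed{D}_L=\slashed{D}_R^\dag$. By Rellich's lemma the difference is compact as a map $H^1\to L^2$. A compact perturbation preserves the Fredholm property and the index, so (i) gives
\begin{equation}
\Ind(\slashed{D})=\Ind(\slashed{D}^{(0)})=\int_\MM P_0.\label{Ind0}
\end{equation}

Now join $A_0$ to $A_1=A$ by the domain wall fields
\begin{equation*}
A_s=(1-s)A_0+sA+\mathcal{E}\bigl(\cA(s)-(1-s)\cA^--s\cA^+\bigr).
\end{equation*}
The last term vanishes at $s=0$ and $s=1$. The tangential limit of $A_s$ is $\cA(s)$ on the $+$ side, and it is $\cA^-$ for all $s$ on the $-$ side. Integrate (\ref{varP}) over $\MM\backslash\Sigma$ by Stokes' theorem. The $-$ side gives nothing, since the tangential part of $\partial_sA_s$ vanishes there. The $+$ side has outward normal $-\nn$. Hence the densities $P_s$ of $A_s$ satisfy
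\begin{equation*}
\partial_s\int_{\MM\backslash\Sigma}P_s=-\int_\Sigma\Ahat(\cR)\wedge\theta\bigl(\partial_s\cA(s),\cF(s)\bigr).
\end{equation*}
It remains to integrate over $s$ and use (\ref{Ind0}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
The bundle $T\MM\vert_\Sigma=T\Sigma\oplus\mathbb{R}\nn$ carries two connections. One is the restriction of the Levi-Civita connection of $\MM$. The other is the sum of the Levi-Civita connection of $\Sigma$ and the trivial connection. By (iv), $\Ahat(\cR)\vert_\Sigma-\Ahat(\cR_\Sigma)=\dd T\Ahat$. Subtract (\ref{etaCS}) from the formula of Lemma \ref{l2}, and integrate by parts with the help of (\ref{Tch}):
\begin{align}
\Ind(\slashed{D})-\int_{\MM\backslash\Sigma}P+\tfrac12\tilde\eta(\DD^+,\DD^-)
&=\int_\Sigma\bigl[\Ahat(\cR)-\Ahat(\cR_\Sigma)\bigr]\wedge T\ch\nonumber\\
&=\int_\Sigma T\Ahat\wedge\bigl[\ch(\cF^+)-\ch(\cF^-)\bigr].\label{general}
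\end{align}
By the Gauss-Weingarten equations, the two connections differ only by the extrinsic curvature. Thus $T\Ahat=0$ in case (a). In general, $T\Ahat$ starts in degree $3$, and the last bracket starts with the 2-form $\frac{\ii}{2\pi}\tr(\cF^+-\cF^-)$. The last integrand therefore has degree at least $5$, and it vanishes in case (b), where $\dim\Sigma\leq3$. In case (c) it has degree at least $7$, whereas $\dim\Sigma=5$. In all three cases (\ref{general}) reduces to (\ref{main}).
\end{proof}

\section{Discussion}\label{sec:disc}
Two further conclusions can be read off from (\ref{general}). First, $\tilde\eta(\DD^+,\DD^-)$ does not depend on the family $\cA(s)$, because the index, the bulk integral and the last integral in (\ref{general}) do not.

Second, assumption (a) can be weakened. It is enough that the wall be umbilic, that is, that its extrinsic curvature be $K_{ab}=\lambda g_{ab}$ for some function $\lambda$. Indeed, a rescaling $g\to e^{2\phi}g$ with $\phi\vert_\Sigma=0$ keeps the induced metric and shifts $K_{ab}$ by $(\partial_n\phi)g_{ab}$, up to the sign convention for $K_{ab}$. So $\phi$ can be chosen to make the extrinsic curvature zero. The Pontryagin forms of a Riemannian metric, and hence $\Ahat(\cR)$, are conformally invariant \cite{CS}. It follows that $\Ahat(\cR)\vert_\Sigma=\Ahat(\cR_\Sigma)$ for the original metric too, and the first line of (\ref{general}) gives (\ref{main}) in every even dimension.

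The metric was smooth throughout, as in \cite{IV}. The extension to a jumping Riemannian connection, considered in \cite{I}, has not been addressed here.

\end{document}
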